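\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\KL}{K^{\rm L}}
\newcommand{\FC}{\rho^{\rm FC}}

\begin{document}

\title[The Laguerre Muttalib--Borodin ensemble]{The Laguerre Muttalib--Borodin ensemble --- short proofs of the realisation and the scaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laguerre Muttalib--Borodin ensemble is a deformation of the complex Wishart eigenvalue distribution by a parameter $\theta>0$. We give short and complete proofs of the main results of Forrester and Wang on this model: its realisation by random matrices, the double contour integral for its correlation kernel, the pointwise convergence of its global density to the Fuss--Catalan density, and its hard edge limit. The principal simplification concerns the global density. The real part of the phase function has at most two local maxima and two local minima on a large rectangle, so the maximum principle supplies the contours, and dominated convergence does the rest. One argument covers all $\theta>0$, with no parametrisation of the contours and no Gaussian approximation at the saddle points.
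\end{abstract}

\maketitle

\section{Introduction}

Fix $\theta>0$ and $c>-1$. The Laguerre Muttalib--Borodin ensemble consists of $N$ points with probability density function (PDF) proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^N\lambda_l^ce^{-\lambda_l}\prod_{1\le j<k\le N}(\lambda_k-\lambda_j)(\lambda_k^\theta-\lambda_j^\theta),\qquad \lambda_l>0 .
\end{equation}
Muttalib \cite{Mu} introduced interactions of this type to model disordered conductors, and Borodin \cite{Bo} computed the hard edge limit. Cheliotis \cite{Ch} realised \eqref{pdf} by triangular matrices. The weak limit of the density was identified through an equilibrium problem in \cite{CR,FL,FLZ}. Forrester and Wang \cite{FW} brought these topics together, and their main results are the four propositions stated below. Versions of the last three were found independently by Zhang \cite{Zh}.

The longest proof in \cite{FW} is that of the pointwise limit of the density. Like the one in \cite{Zh}, it follows the steepest descent analysis of Liu, Wang and Zhang \cite{LWZ}. Explicit contours are constructed, in \cite{FW} separately for $\theta\ge1$ and $\theta<1$. Quantitative bounds along them are taken from \cite{LWZ}, and a principal value integral is expanded about the saddle points.

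Let us describe how we avoid these steps. Lagrange interpolation expresses the kernel through the single function
\begin{equation}\label{A}
A(z)=\Gamma(z+1)\prod_{k=1}^N(z-\alpha_k),\qquad \alpha_k=\theta(k-1)+c
\end{equation}
(Section \ref{s:kernel}). The density is then an explicit term plus a remainder. To see that the remainder vanishes we need only the \emph{sign} of a harmonic function on the contours, and contours with the right signs exist because this function has so few local extrema (Section \ref{s:global}). The same kernel formula and Gauss's product for the gamma function give the hard edge limit (Section \ref{s:hard}).

Several ingredients are due to others. Reading off a bulk limit from the residue produced by crossing contours is the method expounded by Okounkov \cite{Ok}, and it is also used in \cite{LWZ,FW,Zh}. Locating contours by a qualitative study of level sets is familiar from work on lozenge tilings \cite{Pe,Go}. Mellin transform derivations of the kernel are in \cite{Zh} and, for a wide class of ensembles, in \cite{CZ}. The passage to the hard edge by dominated convergence follows \cite{KZ}, where we add an explicit majorant. For the realisation we keep the rank one induction of \cite{AvMW,FW}, and shorten it by inserting Anderson's change of variables \cite{An} in place of the appeal to \cite{FR}. No lemma of these papers is assumed. The Jacobi weight and the $\theta\to0$ scaling limits, which \cite{FW} also discusses, are not treated here.

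\subsection{Main results for the Laguerre Muttalib--Borodin ensemble}

We begin with the matrix models.

\begin{prop}\label{P1}
Let $Y$ be an $N\times N$ upper-triangular matrix with independent entries. Those above the diagonal are standard complex Gaussians, and $y_{k,k}>0$ is such that $y_{k,k}^2$ has PDF proportional to $t^{\alpha_k}e^{-t}$. Then the eigenvalues of $Y^\dagger Y$ have PDF \eqref{pdf}.

Suppose that $\theta,c\in\mathbb Z_{\ge0}$ and $M\ge N+\alpha_N$. Let $X$ be the $M\times N$ matrix whose entries $x_{j,k}$ are independent standard complex Gaussians for $j\le k+\alpha_k$, and zero otherwise. Then $X^\dagger X$ and $Y^\dagger Y$ have the same distribution.
\end{prop}

Let $p_l,q_l$ be the monic polynomials of degree $l$ for which $\int_0^\infty x^ce^{-x}p_j(x)q_k(x^\theta)\,dx=h_j\delta_{j,k}$. By the general theory of biorthogonal ensembles \cite{Mu,Bo}, the correlation functions of \eqref{pdf} are the determinants $\det[\KL(x_i,x_j)]$, where
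\begin{equation}\label{KL}
\KL(x,y)=(xy)^{c/2}e^{-(x+y)/2}\sum_{l=0}^{N-1}\frac{p_l(x)q_l(y^\theta)}{h_l}.
\end{equation}

\begin{prop}\label{P2}
With $h(x)=x^{c/2}e^{x/2}$,
\begin{equation}\label{double}
\KL(x,y)=\frac{h(x)}{h(y)}\frac1{(2\pi i)^2}\int_\Sigma dz\oint_{\Gamma_\alpha}dw\,\frac{x^{-z-1}y^w}{z-w}\,\frac{A(z)}{A(w)} .
\end{equation}
Here $\Gamma_\alpha$ encircles $\alpha_1,\dots,\alpha_N$ positively, and $\Sigma$ runs from $-\infty-i\epsilon$ to $-\infty+i\epsilon$, looping around $(-\infty,-1]$ and $\Gamma_\alpha$.
\end{prop}

The one-point PDF of the scaled variables $(\lambda_l/N\theta)^\theta$ is
\[
\tilde\rho_N(x)=x^{1/\theta-1}\KL(N\theta x^{1/\theta},N\theta x^{1/\theta}).
\]
Put $L=(1+\theta)^{1+\theta}\theta^{-\theta}$. The Fuss--Catalan PDF $\FC$ vanishes for $x\ge L$, and on $(0,L)$ it is given by (see e.g.\ \cite{HM})
\begin{equation}\label{FC}
x=\frac{\sin^{\theta+1}(\theta+1)\varphi}{\sin\varphi\,\sin^\theta\theta\varphi},\qquad
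\FC(x)=\frac{\sin(\theta+1)\varphi\,\sin\varphi}{\pi x\sin\theta\varphi},\qquad 0<\varphi<\frac\pi{\theta+1}.
\end{equation}

\begin{prop}\label{P3}
For all $\theta>0$ and all $x>0$ we have $\lim_{N\to\infty}\tilde\rho_N(x)=\FC(x)$.
\end{prop}

By Scheff\'e's lemma the convergence then holds in $L^1(0,\infty)$ too.

For the hard edge, take $0<a<(c+1)/\theta$ and $0<\delta<\pi/2$. Let $\Sigma_{-a}^\delta$ be the upward contour formed by the two rays from $-a$ in the directions $e^{\pm i(\pi/2+\delta)}$. Let $\Gamma_0$ be a positively oriented Hankel loop around $[0,\infty)$, lying to the right of $\Sigma^\delta_{-a}$.

\begin{prop}\label{P4}
For $x,y>0$,
\begin{multline}\label{hard}
\lim_{N\to\infty}N^{-1/\theta}\KL(N^{-1/\theta}x,N^{-1/\theta}y)\\
=\Big(\frac yx\Big)^{c/2}\frac\theta{(2\pi i)^2}\int_{\Sigma_{-a}^\delta}dz\oint_{\Gamma_0}dw\,
\frac{x^{-\theta z-1}y^{\theta w}}{z-w}\frac{\Gamma(\theta z+c+1)\Gamma(z+1)\sin\pi z}{\Gamma(\theta w+c+1)\Gamma(w+1)\sin\pi w}.
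\end{multline}
One may take $\delta=0$ if $\theta>1$, or if $\theta=1$ and $2a>c+1$. For $\theta\in\mathbb Z^+$ an equivalent statement is
\begin{multline}\label{hardZ}
x^{1/\theta-1}\lim_{N\to\infty}N^{-1/\theta}\KL\big(\theta(x/N)^{1/\theta},\theta(y/N)^{1/\theta}\big)
=\Big(\frac yx\Big)^{c/(2\theta)}\frac1{(2\pi i)^2}\\
\times\int_{\Sigma_{-a}^\delta}dz\oint_{\Gamma_0}dw\,\frac{x^{-z-1}y^w}{z-w}\frac{\Gamma(z+1)\sin\pi z}{\Gamma(w+1)\sin\pi w}
\prod_{k=1}^{\theta}\frac{\Gamma(z+(c+k)/\theta)}{\Gamma(w+(c+k)/\theta)}.
\end{multline}
\end{prop}

In \cite{FW} this is stated with $a=1/2$. Remark \ref{r:a} explains why $a$ must in general depend on the parameters.

\section{Realisations and the correlation kernel}

\subsection{The upper-triangular ensemble}

Write $\Delta(\lambda)=\prod_{j<k}(\lambda_k-\lambda_j)$.

\begin{proof}[Proof of Proposition \ref{P1}]
Let $Y_n$ be the leading $n\times n$ block of $Y$. We show by induction that the eigenvalues $\lambda_1<\dots<\lambda_n$ of $Y_nY_n^\dagger$ have PDF proportional to
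\begin{equation}\label{ind}
\Delta(\lambda)\det[\lambda_j^{\alpha_k}]_{j,k=1}^n\,e^{-\sum\lambda_j}.
\end{equation}
For $n=1$ this is the definition, and for $n=N$ it is \eqref{pdf}.

Condition on $Y_{n-1}$, and let $\mu_1<\dots<\mu_{n-1}$ be the eigenvalues of $Y_{n-1}Y_{n-1}^\dagger$. Put $\mu_0=0$ and $m(x)=\prod_{j=0}^{n-1}(x-\mu_j)$. If $\vec y$ is the last column of $Y_n$, then $Y_nY_n^\dagger=(Y_{n-1}Y_{n-1}^\dagger\oplus0)+\vec y\,\vec y^{\,\dagger}$. Diagonalising $Y_{n-1}Y_{n-1}^\dagger$ does not change the law of $\vec y$, so
\[
q(x):=\prod_{j=1}^n(x-\lambda_j)=m(x)\Big(1-\sum_{j=0}^{n-1}\frac{t_j}{x-\mu_j}\Big),
\]
where $(t_0,\dots,t_{n-1})\in(0,\infty)^n$ has PDF proportional to $t_0^{\alpha_n}e^{-\sum t_j}$. As $t_j=-q(\mu_j)/m'(\mu_j)$, the map $t\mapsto\lambda$ is a bijection onto the region $0<\lambda_1<\mu_1<\dots<\mu_{n-1}<\lambda_n$. With $\mu=(\mu_1,\dots,\mu_{n-1})$ we have
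\[
t_0=\frac{\prod\lambda_j}{\prod\mu_j},\qquad \sum t_j=\sum\lambda_j-\sum\mu_j,\qquad
\Big|\frac{\partial t}{\partial\lambda}\Big|=\frac{\Delta(\lambda)}{\Delta(\mu)\prod\mu_j}.
\]
For the Jacobian, pass from the roots of $q$ to its coefficients, then to the values $q(\mu_j)$, then to the $t_j$. The three factors are $\Delta(\lambda)$, $\Delta(0,\mu)$ and $\Delta(0,\mu)^{-2}$.

By the induction hypothesis, the joint PDF of $(\mu,\lambda)$ is therefore proportional to
\[
\Delta(\lambda)\prod_{j=1}^n\lambda_j^{\alpha_n}e^{-\lambda_j}\;\det[\mu_j^{\alpha_k-\alpha_n-1}]_{j,k=1}^{n-1}.
\]
Integrating row $j$ over $\lambda_j<\mu_j<\lambda_{j+1}$ turns the determinant into a constant multiple of
\[
\det[\lambda_{j+1}^{\alpha_k-\alpha_n}-\lambda_j^{\alpha_k-\alpha_n}]_{j,k=1}^{n-1}=\pm\det[\lambda_j^{\alpha_k-\alpha_n}]_{j,k=1}^n ,
\]
where we used that the last column on the right consists of ones. This proves \eqref{ind}.

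For the second assertion we use Bartlett's argument. Column $k$ of $X$ is a standard Gaussian vector in $\mathbb C^{k+\alpha_k}$, and this space contains the earlier columns. Given those columns, its coordinates along their Gram--Schmidt basis are $k-1$ independent standard Gaussians. Its component orthogonal to them is an independent standard Gaussian vector in dimension $\alpha_k+1$. Hence $X=QY'$, where $Q^\dagger Q=\mathbb I_N$ and $Y'$ is distributed as $Y$.
\end{proof}

\subsection{The correlation kernel}\label{s:kernel}

\begin{proof}[Proof of Proposition \ref{P2}]
We have $\int_0^\infty x^{z+j}e^{-x}dx=\Gamma(z+1)\,(z+1)\cdots(z+j)$ for $\Re z>-1$. So every polynomial in $z$ of degree less than $N$, multiplied by $\Gamma(z+1)$, equals $\int_0^\infty x^zP(x)e^{-x}dx$ for some polynomial $P$ of degree less than $N$. In particular there are such polynomials $P_1,\dots,P_N$ with
\begin{equation}\label{mellin}
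\int_0^\infty x^zP_k(x)e^{-x}dx=\frac{A(z)}{A'(\alpha_k)(z-\alpha_k)}.
\end{equation}
At $z=\alpha_l$ the right side is $\delta_{k,l}$. Thus $\{P_k(x)e^{-x}\}$ and $\{x^{\alpha_k}\}$ are dual bases of the same two spaces as $\{p_l(x)e^{-x}/h_l\}$ and $\{x^cq_l(x^\theta)\}$. A sum of products over dual bases does not depend on the bases chosen. Hence \eqref{KL} reads $\KL(x,y)=h(x)K(x,y)/h(y)$, where, by Mellin inversion,
\begin{equation}\label{single}
K(x,y)=\sum_{k=1}^NP_k(x)e^{-x}y^{\alpha_k}
=\frac1{2\pi i}\int_\Sigma x^{-z-1}A(z)\sum_{k=1}^N\frac{y^{\alpha_k}}{A'(\alpha_k)(z-\alpha_k)}\,dz .
\end{equation}
At first $\Sigma$ is a vertical line in $\Re z>-1$. The integrand is holomorphic off $(-\infty,-1]$, and by Stirling's formula it decays exponentially in regions $\Re z\le C$, $|\Im z|\ge\epsilon$. So $\Sigma$ may be any upward contour which avoids $(-\infty,-1]$ and whose two ends are rays in such a region. Finally, the only poles of $1/A$ are the $\alpha_k$. For $z$ outside $\Gamma_\alpha$, the last sum in \eqref{single} is therefore $\frac1{2\pi i}\oint_{\Gamma_\alpha}\frac{y^w\,dw}{A(w)(z-w)}$, and \eqref{double} follows.
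\end{proof}

\section{The global density --- maximum principle approach}\label{s:global}

\subsection{An exact decomposition}

Fix $x>0$ and put
\[
\xi=N\theta x^{1/\theta},\qquad f(u)=A(N\theta u)\,\xi^{-N\theta u},\qquad a_k=\frac{\alpha_k}{N\theta}=\frac{k-1+c/\theta}N .
\]
With $z=N\theta u$ and $\Sigma=N\theta\cZ$, formula \eqref{single} becomes
\[
x\tilde\rho_N(x)=\frac1{2\pi i}\int_\cZ f(u)\sum_{k=1}^N\frac1{f'(a_k)(u-a_k)}\,du .
\]
Let $\cW$ be a closed contour, with winding number $n(u)$ about $u$, such that $n(a_k)=1$ for all $k$. By the residue theorem the sum equals $\frac{n(u)}{f(u)}+\frac1{2\pi i}\oint_\cW\frac{dv}{f(v)(u-v)}$. If $\cZ$ meets $\cW$ in finitely many points, we obtain
\begin{equation}\label{split}
x\tilde\rho_N(x)=\frac1{2\pi i}\int_\cZ n(u)\,du+\frac1{(2\pi i)^2}\int_\cZ du\oint_\cW dv\,\frac{f(u)}{f(v)}\frac1{u-v}.
\end{equation}

All our estimates come from the logarithmic derivative
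\begin{equation}\label{logder}
\frac{f'(u)}{Nf(u)}=\theta\big(\psi(N\theta u+1)-\log N\theta\big)-\log x+\frac1N\sum_{k=1}^N\frac1{u-a_k},
\end{equation}
where $\psi=\Gamma'/\Gamma$. The last term is a Riemann sum, and $\psi(z+1)=\log z+\bigO(1/|z|)$. Hence
\begin{equation}\label{approx}
\frac{f'(u)}{Nf(u)}=F'(u)+\bigO(N^{-1}),\qquad F'(u)=(\theta+1)\log u-\log(u-1)-\log x,
\end{equation}
uniformly on compact subsets of, and on vertical rays in, $\mathbb C\setminus(-\infty,1]$. Here the logarithms are principal, and
\[
F(u)=(\theta+1)u\log u-(u-1)\log(u-1)-(\theta+\log x)u .
\]

The only zero of $F''$ is $u_c=1+1/\theta$, and there $F'(u_c)=\log(L/x)$ and $F'''(u_c)=\theta^3/(\theta+1)$. For $x\ge L$ put $u_0=u_c$. For $x<L$, with $\varphi$ as in \eqref{FC}, put
\[
u_0=\frac{\sin(\theta+1)\varphi}{\sin\theta\varphi}e^{i\varphi},\qquad\text{so that}\qquad
u_0-1=\frac{\sin\varphi}{\sin\theta\varphi}e^{i(\theta+1)\varphi}\quad\text{and}\quad F'(u_0)=0 .
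\]
In both cases
\begin{equation}\label{target}
x\FC(x)=\frac{\Im u_0}\pi .
\end{equation}

\subsection{Existence of the contours}

Let $H(u)=\Re F(u)-\Re F(u_0)$. This function extends continuously to $\mathbb C$, satisfies $H(\bar u)=H(u)$, and is harmonic off $(-\infty,1]$. For $u=X+iY$ with $Y>0$ we have $\partial_XH=\Re F'$ and $\partial_YH=-\Im F'$. We need three facts.

\begin{enumerate}
\item[(a)] On the real axis $\partial_XH=\log\frac{|X|^{\theta+1}}{x|X-1|}$. This decreases from $+\infty$ to $-\infty$ on $(-\infty,0)$, and increases from $-\infty$ to $+\infty$ on $(0,1)$. Call its zeros in these intervals $X_1<0<X_2$. Then $H$ increases up to $X_1$, decreases on $[X_1,X_2]$, and increases from $X_2$ to a point beyond $1$.
\item[(b)] $\Im F'>0$ for $X\ge u_c$, $Y>0$. Indeed $X/(X-1)\le\theta+1$ there, so by concavity of $\arctan$,
\[
\arg(u-1)\le\arctan\frac{(\theta+1)Y}X<(\theta+1)\arg u .
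\]
\item[(c)] $F'(u)=\theta\log u-\log x+\bigO(1/|u|)$. So for $R$ large, $Y>0$ and $|u|\ge R$ we have $\Re F'>0$, and also $\Im F'>0$ if $X\le0$.
\end{enumerate}

Fix such an $R>\max(|X_1|,|u_0|,u_c)$, and let $D$ be the closed rectangle $-R\le X\le R$, $0\le Y\le R$.

\begin{lemma}\label{L1}
The only possible local maxima of $H|_D$ are $X_1$ and $R$. The only possible local minima are $X_2$ and $-R+iR$.
\end{lemma}

\begin{proof}
By the maximum principle there is no local extremum in the interior of $D$. By the symmetry of $H$, the same principle excludes the interval $(1,R)$. On $[-R,1]$ the behaviour of $H$ is given by (a). By (b) and (c), $H$ decreases strictly going up either vertical side, and increases strictly going right along the top. This leaves only the points listed.
\end{proof}

\begin{lemma}\label{L2}
There are polygonal contours $\cZ$ and $\cW$, independent of $N$ and symmetric about the real axis, with the following properties.
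\begin{enumerate}
\item[(i)] $H<0$ on $\cZ$ and $H>0$ on $\cW$, except at $u_0$ and $\bar u_0$, where the two contours meet at a non-zero angle.
\item[(ii)] $\cW$ is closed and winds once positively around $[0,1]$. It meets $(-\infty,1]$ only at $X_1$, vertically.
\item[(iii)] $\cZ$ runs upwards and meets $(-\infty,1]$ at most at $X_2$, vertically. Its ends are vertical rays, and on the upper one $\inf\Im F'>0$.
\item[(iv)] $\int_\cZ n(u)\,du=2i\Im u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a connected component of $\{u\in D:H(u)>0\}$. It is open in $D$, and the maximum of $H$ over $\bar U$ is attained in $U$. By Lemma \ref{L1}, $U$ contains $X_1$ or $R$. Likewise every component of $\{u\in D:H(u)<0\}$ contains $X_2$ or $-R+iR$. Two points of one component can be joined within it by a polygonal path which, apart from its ends, lies in the interior of $D$. We make such paths vertical where they reach $X_1$ or $X_2$.

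Suppose $x<L$, so that $F'(u_0)=0\ne F''(u_0)$. There are then two perpendicular segments centred at $u_0$ such that, except at $u_0$, $H>0$ on the first and $H<0$ on the second. The two halves of the first segment lie in different components of $\{H>0\}$. Otherwise a piece of this segment through $u_0$ could be closed up to a Jordan curve in $D$ on which $H\ge0$. That curve would enclose points of the second segment, against the minimum principle. So one half can be joined to $R$ and the other to $X_1$. In the same way, one half of the second segment can be joined to $X_2$ and the other to $-R+iR$.

Let $\cW$ be the path $R\to u_0\to X_1$ together with its mirror image. Let $\cZ$ be the path $X_2\to u_0\to-R+iR\to-R+i\infty$ together with its mirror image. Then (i)--(iii) hold, by (c) on the last ray. The points $u_0,\bar u_0$ cut $\cZ$ into three arcs disjoint from $\cW$. The middle arc contains $X_2$, so $n=1$ on it. The other two are unbounded, so $n=0$ on them. This gives (iv).

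Suppose $x\ge L$, and let $\cZ$ be the vertical line through $u_c$. By (b), $H<0$ on $\cZ\setminus\{u_c\}$, and (iii) follows from (b) and (c). For small $r>0$,
\[
H(u_c+re^{2\pi i/3})=\frac r2\log\frac xL+\frac{r^3}6F'''(u_c)+\bigO(r^4)>0 .
\]
The component of $\{H>0\}$ containing these points lies to the left of $\cZ$, so it contains $X_1$. Let $\cW$ be the resulting path $u_c\to X_1$ together with its mirror image. Then (i) and (ii) hold, and $n=0$ on $\cZ\setminus\{u_c\}$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{P3}]
Use the contours of Lemma \ref{L2} in \eqref{split}, as we may for large $N$. By (iv) and \eqref{target} the first term is exactly $x\FC(x)$. It remains to show that the double integral tends to zero.

Multiply $f$ by a positive constant so that $|f(u_0)|=1$. We claim that there are $C,\epsilon>0$ such that, for large $N$,
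\begin{equation}\label{claim}
|f(u)|\le Ce^{-\epsilon|u|}\ \text{ on }\cZ,\qquad |1/f(v)|\le C\ \text{ on }\cW,
\end{equation}
and that $f(u)\to0$ for each $u\in\cZ\setminus\{u_0,\bar u_0\}$. By (i), $|u-v|^{-1}$ is locally integrable on $\cZ\times\cW$. So the claim finishes the proof, by dominated convergence.

By symmetry it suffices to consider $Y\ge0$. Integrating \eqref{approx} from $u_0$ gives
\begin{equation}\label{compact}
\log|f(u)|=NH(u)+\bigO(1)
\end{equation}
uniformly on compact subsets of $\mathbb C\setminus(-\infty,1]$. With (i), this proves the claim except on three vertical pieces: the end of $\cZ$, and short segments above $X_2$ and $X_1$. On these we use $\partial_Y\log|f|=-\Im(f'/f)$.

On the end of $\cZ$, (iii) and \eqref{approx} give $\partial_Y\log|f|\le-\epsilon N$, which is what is needed.

Above $X_2$, the term $\Im\psi(N\theta u+1)$ in \eqref{logder} is bounded and each $\Im(u-a_k)^{-1}$ is negative. So $\partial_Y\log|f|\ge-C'N$. Above $X_1$, the terms $(u-a_k)^{-1}$ are bounded, and $\Im\psi>0$ as everywhere in the upper half plane. So $\partial_Y\log|f|\le C'N$. Applying \eqref{compact} at a fixed height $\eta>0$, we find for $0\le Y\le\eta$
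\begin{align*}
\log|f(X_2+iY)|&\le N\big(H(X_2+i\eta)+C'\eta\big)+\bigO(1),\\
\log|f(X_1+iY)|&\ge N\big(H(X_1+i\eta)-C'\eta\big)+\bigO(1).
\end{align*}
Now $C'$ does not depend on $\eta$, while $H(X_1)>0$, and $H(X_2)<0$ whenever $X_2\in\cZ$. For small $\eta$ the coefficients of $N$ therefore have the required signs, and the claim follows.
\end{proof}

\begin{remark}
The explicit curve traced by $u_0(\phi)$, $0<\phi<\pi/(\theta+1)$, cannot always serve as $\cW$. Along it $dH=\log(x(\phi)/x)\,d\Re u_0(\phi)$, with $x(\phi)$ the decreasing function in \eqref{FC}. If $\theta<1$, then $\Re u_0(\phi)$ is increasing near $\phi=\pi/(\theta+1)$. For small $x$ the saddle point is then a local maximum of $H$ on this curve, whereas \cite[\S4.1.1]{FW} requires a minimum. Lemma \ref{L2} is not affected by this.
\end{remark}

\begin{remark}
The weak form of Proposition \ref{P3} needs no contours at all. By \eqref{mellin} and \eqref{single}, for real $p$ near $0$,
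\[
\int_0^\infty x^{\theta p}K(x,x)\,dx=\sum_{k=0}^{N-1}\frac{\Gamma(\theta k+c+1+\theta p)}{\Gamma(\theta k+c+1)}\prod_{j=1}^k\Big(1+\frac pj\Big)\prod_{j=1}^{N-1-k}\Big(1-\frac pj\Big).
\]
The summand is $\bigO((k+1)^{(\theta+1)p}(N-k)^{-p})$. When $k$ and $N-k$ are large it is asymptotic to $(\theta k)^{\theta p}k^p(N-k)^{-p}/(\Gamma(1+p)\Gamma(1-p))$. So this is a Riemann sum for a beta integral, and
\[
\int_0^\infty x^p\tilde\rho_N(x)\,dx\longrightarrow\frac{\Gamma((\theta+1)p+1)}{\Gamma(p+1)\Gamma(\theta p+2)} .
\]
The limit equals $\int x^p\FC(x)\,dx$ \cite{HM}. Weak convergence follows from the continuity theorem for moment generating functions, applied to $\log x$.
\end{remark}

\section{Hard edge scaling}\label{s:hard}

\begin{proof}[Proof of Proposition \ref{P4}]
In \eqref{single} put $z=\theta s+c$ with $s\in\Sigma^\delta_{-a}$, which is permitted because $c-\theta a>-1$. For $0\le k<N$,
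\[
\frac{A(z)}{A'(\alpha_{k+1})(z-\alpha_{k+1})}=\frac{\Gamma(\theta s+c+1)}{\Gamma(\theta k+c+1)}\,(-1)^k\binom{N-1}k\frac s{s-k}\prod_{j=1}^{N-1}\Big(1-\frac sj\Big).
\]
With $E_N(s)=sN^s\prod_{j=1}^{N-1}(1-s/j)$ we therefore have
\begin{multline}\label{finite}
N^{-1/\theta}K(N^{-1/\theta}x,N^{-1/\theta}y)=\Big(\frac yx\Big)^c\frac\theta{2\pi i}\int_{\Sigma^\delta_{-a}}x^{-\theta s-1}\Gamma(\theta s+c+1)E_N(s)\\
\times\sum_{k=0}^{N-1}\frac1{N^k}\binom{N-1}k\frac{(-y^\theta)^k}{\Gamma(\theta k+c+1)(s-k)}\,ds .
\end{multline}
By Gauss's product, $E_N(s)\to-1/\Gamma(-s)=\Gamma(s+1)\sin(\pi s)/\pi$. Since $N^{-k}\binom{N-1}k$ increases to $1/k!$ and $|s-k|\ge|s|$, the sum is $\bigO(1/|s|)$ uniformly in $N$. It converges to
\[
\sum_{k=0}^\infty\frac{(-y^\theta)^k}{k!\,\Gamma(\theta k+c+1)(s-k)}=\frac1{2\pi i}\oint_{\Gamma_0}\frac{\pi y^{\theta w}\,dw}{(s-w)\Gamma(\theta w+c+1)\Gamma(w+1)\sin\pi w}.
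\]
The ratio $h(N^{-1/\theta}x)/h(N^{-1/\theta}y)$ tends to $(x/y)^{c/2}$. So \eqref{hard} follows once we have an integrable majorant in \eqref{finite}.

Write $s=-\sigma+it$ with $\sigma>0$. Then $|1-s/j|=(1+\sigma/j)\,|1+it/(j+\sigma)|$ and $\prod_{j<N}(1+\sigma/j)\le(eN)^\sigma$. Using the product formula for $|\Gamma(1+\sigma+it)|$, we get
\[
|E_N(s)|\le e^\sigma|s|\prod_{j=1}^\infty\Big|1+\frac{it}{j+\sigma}\Big|=\frac{e^\sigma\,\Gamma(1+\sigma)}{|\Gamma(-s)|}.
\]
If $\delta>0$, Stirling's formula shows that this bound is $e^{\bigO(|s|)}$ on the contour, while $\Gamma(\theta s+c+1)$ decays faster than any exponential. If $\delta=0$, it shows that the integrand of \eqref{finite} is
\begin{equation}\label{vertical}
\bigO\big(|t|^{c-(\theta+1)a}e^{-\pi(\theta-1)|t|/2}\big),
\end{equation}
which is integrable in the stated cases. This proves \eqref{hard}.

For $\theta\in\mathbb Z^+$, replace $x,y$ in \eqref{hard} by $\theta x^{1/\theta},\theta y^{1/\theta}$. The multiplication formula $\Gamma(\theta z+c+1)=\mathrm{const}\cdot\theta^{\theta z}\prod_{k=1}^\theta\Gamma(z+(c+k)/\theta)$ then gives \eqref{hardZ}.
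\end{proof}

\begin{remark}\label{r:a}
The choice $a=1/2$ of \cite{FW} is covered whenever $\theta<2(c+1)$. For larger $\theta$ the pole of $\Gamma(\theta z+c+1)$ at $-(c+1)/\theta$ would lie on that contour or on the wrong side of it, so the vertex has to be moved, as is done in \cite{Zh}. Similarly, \eqref{vertical} is in general the true order of the integrand. This is why a vertical contour needs a condition on $a$ when $\theta=1$.
\end{remark}

\end{document}
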